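\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\nb}{\bar n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Faster central path algorithms for linear optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a normalized linear optimization problem with $m$ constraints and $n$ variables. If its central path is bounded, the quantum central path method of Augustino et al.\ approximates the $\eps$-center with $\Ot((m+n)^{3/2}\eps^{-1}+(m+n)^{1/2}\eps^{-3/2})$ queries to a potential function. We lower this to $\Ot(\eps^{-1})$ queries and $\Ot(\nnz(A)/\eps)$ gates, and prove that every quantum algorithm needs $\Omega(\min\{m,n,\eps^{-1}\})$ queries. We then drop the boundedness assumption. A randomized classical algorithm reaches the wide neighborhood of the $\eps$-center in
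\[
\Ot\big(\rho\,(m+n)/\eps\big)
\]
arithmetic operations, where $\rho$ is at most $\sqrt{\nnz(A)}$ and at most the largest number of nonzeros in a row or column of the constraint matrix $A$. The same algorithm solves a problem with a primal-dual solution of $\ell_1$-norm $R_1$ to accuracy $\delta$ in $\Ot(\nnz(A)+\rho R_1/\delta)$ operations. The best earlier bound of this form has $\sqrt{\nnz(A)}$ in place of $\rho$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $A\in\R^{m\times n}$, $b\in\R^m$ and $c\in\R^n$. We study the Linear Optimization (LO) problem and its dual,
\begin{equation}\label{e:LP}
\min\{c^\top x: Ax\ge b,\ x\ge0\},\qquad \max\{b^\top y: A^\top y\le c,\ y\ge0\},
\end{equation}
under the normalization $\|A\|,\|b\|,\|c\|\le1$. To simplify running times we assume that $A$ has $\nnz(A)\ge m+n$ nonzero entries.

The self-dual embedding \cite{YTM94,RTV05} merges the pair \eqref{e:LP} into one problem of dimension $\nb=m+n+2$. Its \emph{central path} is a curve $z(\mu)$, $\mu>0$, that passes through a known point at $\mu=1$ and approaches an optimal solution as $\mu\to0$. Interior Point Methods (IPMs) follow this curve by solving linear systems. They reach $\mu=\eps$ at a cost that is logarithmic in $1/\eps$ but at least quadratic in $\nb$, even when $A$ is sparse. We ask how cheaply $\mu=\eps$ can be reached when a polynomial dependence on $1/\eps$ is acceptable.

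Augustino, Leng, Bao, Nannicini, Terlaky and Wu \cite{QCPM} gave a quantum answer. Their Quantum Central Path Method (QCPM) follows the ground state of a Schr\"odinger operator whose potential $\Phi_\mu$ is minimized at $z(\mu)$. It returns a point near $z(\eps)$ after
\begin{equation}\label{e:old}
\Ot\big(\nb^{3/2}\eps^{-1}+\nb^{1/2}\eps^{-3/2}\big)
\end{equation}
queries to the potential. Each query costs $\Ot(\nnz(A))$ gates, and no quantum RAM (QRAM) is used. The bound relies on an assumption about spatial discretization. It also treats as a constant an upper bound $R_\infty$ on all coordinates and slacks along the path, for which the general estimate is only $R_\infty\le2\nb$.

\subsection{Related work}
Gribling, Apers, Nieuwboer and Walter \cite{GANW25} extended the Schr\"odinger approach to self-concordant barriers, in a continuous-variable model. Herman et al.\ \cite{HWO26} developed simulation primitives for such operators and leave a fully discrete quantum IPM open. Quantum IPMs for tall problems \cite{AG26} and quantum solvers for zero-sum games \cite{BGJST23} use QRAM.

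Quantum gradient estimation \cite{Jor05,GAW19} minimizes a convex function of $N$ variables with $\Ot(N)$ evaluations \cite{CCLW20,AGGW20}. Childs \cite{Chi26} and Augustino et al.\ \cite{ACF26} recently showed that this is nearly optimal. Their arguments use the fact that a few queries to a matrix produce only Fourier components of low rank. Childs' bound for inversion is proved at error $\Oh(N^{-49})$, and he leaves the joint dependence on dimension and error open.

Classically, LO takes $\nb^{\omega+o(1)}\log(1/\eps)$ time, where $\omega$ is the matrix multiplication exponent, by Jiang, Kyng and Z\"ocklein \cite{JKZ26}, following \cite{CLS21}. At lower accuracy, suppose that \eqref{e:LP} has a primal-dual solution of $\ell_1$-norm at most $R_1$. Minimizing the largest violation of the optimality conditions to within $\delta$ is then a matrix game over simplices. Mirror prox \cite{Nem04} solves it in $\Ot(\nnz(A)R_1/\delta)$ operations. The best running time we know of is
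\begin{equation}\label{e:cjst}
\Ot\Big(\nnz(A)+\min\big\{\sqrt{\nnz(A)}\,R_1/\delta,\ R_1^2/\delta^2\big\}\Big),
\end{equation}
due to Carmon, Jin, Sidford and Tian \cite{CJST20}. Karmarkar, O'Carroll and Sidford \cite{KOS26} reduce the number of matrix-vector products for such games, but do not claim a better running time. Sherman's method \cite{She17} is fast for sparse feasibility problems, provided that every entry of the solution is small.

\subsection{Contributions}
Our bounds use one sparsity parameter. Form the bipartite graph whose vertices are the rows and columns of $A$ and whose edges are its nonzero entries. Let $d_i$ be the degree of vertex $i$, write $i\sim j$ for adjacency, and put
\begin{equation}\label{e:rho}
\rho:=\max_j\Big(\sum_{i\sim j}d_i\Big)^{1/2}.
\end{equation}
Then $\rho\le\sqrt{\nnz(A)}$. If rows have at most $d_r$ nonzeros and columns at most $d_c$, then also $\rho\le\sqrt{d_rd_c}$.

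\begin{theorem}[Main results, informal]\label{t:informal}
\leavevmode
\begin{itemize}
\item[(i)] If $R_\infty=\Oh(1)$, the output of the QCPM can be computed with $\Ot(1/\eps)$ quantum queries to the potential and $\Ot(\nnz(A)/\eps)$ gates. Every quantum algorithm for this task makes $\Omega(\min\{m,n,1/\eps\})$ queries.
\item[(ii)] With no assumption on $R_\infty$, a randomized classical algorithm finds a strictly feasible point of the embedding, in the wide neighborhood of $z(\eps)$, in $\Ot(\rho\nb/\eps)$ operations.
\item[(iii)] If \eqref{e:LP} has a solution with $\|x_*\|_1+\|y_*\|_1\le R_1$, the same algorithm finds $x,y\ge0$ whose constraint violations and duality gap are at most $\delta$ in $\Ot(\nnz(A)+\rho R_1/\delta)$ operations.
\end{itemize}
\end{theorem}

The precise statements are Theorems~\ref{t:upper}, \ref{t:lower}, \ref{t:wide} and~\ref{t:LP}. Table~\ref{tab} compares them with earlier work.

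Part (i) improves \eqref{e:old} by a factor of at least $\nb^{3/2}$ and needs no discretization assumption. Up to logarithms it is optimal whenever $1/\eps\le\min\{m,n\}$. The upper bound is assembled from standard tools, and its gate count can be matched classically. The new ingredient in (i) is the lower bound.

Parts (ii) and (iii) are our main algorithmic contribution. When the rows and columns of $A$ have comparable numbers of nonzeros, (ii) costs $\Ot(\nnz(A)/\eps)$ however large $R_\infty$ is. Up to logarithms, (iii) is never worse than \eqref{e:cjst}, and it is better by a factor of up to $\sqrt{\nnz(A)}/\rho$. For example, with bounded degrees, $R_1=\Theta(\nb)$ and constant $\delta$, the cost falls from $\Ot(\nb^{3/2})$ to $\Ot(\nb)$.

Three qualifications apply. Part (ii) gives the wide neighborhood, whereas (i) and the QCPM give the narrow one. Parts (ii) and (iii) count operations on real numbers, and we do not analyze their bit complexity. Finally, IPMs remain faster when $\eps$ is very small.

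\begin{table}[ht]
\centering
\caption{Costs up to logarithmic factors. Entries in operations refer to classical algorithms.}\label{tab}
\resizebox{\textwidth}{!}{
\begin{tabular}{lll}
\toprule
\textbf{Reaching $\mu=\eps$} & \textbf{Cost} & \textbf{Conditions}\\ \midrule
IPM \cite{JKZ26} & $\nb^{\omega+o(1)}$ operations & \\
QCPM \cite{QCPM} & $\nb^{3/2}\eps^{-1}+\nb^{1/2}\eps^{-3/2}$ queries, $\nnz(A)$ gates each & $R_\infty=\Oh(1)$, discretization\\
Theorem~\ref{t:upper} & $\eps^{-1}$ queries, $\nnz(A)$ gates each & $R_\infty=\Oh(1)$\\
Theorem~\ref{t:lower} & at least $\min\{m,n,\eps^{-1}\}$ queries & already for $R_\infty=3$\\
Theorem~\ref{t:wide} & $\rho\nb\,\eps^{-1}$ operations & wide neighborhood\\ \midrule
\textbf{Solving \eqref{e:LP} to accuracy $\delta$} & & \\ \midrule
Mirror prox \cite{Nem04} & $\nnz(A)R_1/\delta$ operations & \\
Coordinate methods \cite{CJST20} & $\nnz(A)+\min\{\sqrt{\nnz(A)}R_1/\delta,\ (R_1/\delta)^2\}$ operations & \\
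Quantum game solver \cite{BGJST23} & $\sqrt{\nb}\,(R_1/\delta)^{2.5}+(R_1/\delta)^3$ gates & QRAM\\
Theorem~\ref{t:LP} & $\nnz(A)+\rho R_1/\delta$ operations & \\
\bottomrule
\end{tabular}}
\end{table}

\subsection{Technical summary and roadmap}
For the quantum upper bound we minimize $\Phi_\eps$ directly. The dimension enters its condition number only through a rank-two part of the embedding. One gradient reveals that part, and after preconditioning it away, accelerated gradient descent needs $\Ot(1/\eps)$ steps.

For the lower bound we hide a random $k\times k$ orthogonal matrix $U$ in the constraints. The low-rank argument of \cite{Chi26,ACF26} shows that $\det U$ cannot be guessed with fewer than $k/4$ queries. Childs uses the sign of the determinant under a tilted Gaussian measure. The advantage of the orthogonal group is that this sign decides whether $I-U$ is singular or, typically, has smallest singular value of order $1/k$. A central point with $\eps\ll1/k$ separates the two cases.

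The classical algorithm simulates the flow
\[
\dot z_i=\mu-z_i\,s_i(z),
\]
where $s(z)$ is the slack vector, with a modification for large coordinates. Its rest point is the $\mu$-center. The interaction between coordinates $i$ and $j$ has frequency about $|A_{ij}|\sqrt{z_iz_j}$. A synchronous method must resolve the highest frequency at every entry of $A$. We instead give each nonzero entry its own stored copy of a coordinate, and its own random clock whose rate follows the current state. The rates sum to $\Oh(\rho\|z\|_1)$, and $\|z\|_1=\Oh(\nb)$ on every central path. Each tick applies an unbiased correction to $z_i$, and then replaces $z_j$ and its stored copy by their weighted geometric mean. The second step removes at least as much relative entropy as the noise of the first step adds. The resulting Lyapunov function does not involve the rates, so they may depend on the state.

Several ingredients are borrowed. Relative entropy is the classical Lyapunov function of Lotka--Volterra systems \cite{HS98}. Storing one reference value per term comes from variance reduction \cite{BB16}, and averaging with the reference point from \cite{AM22}. Poisson clocks were used for acceleration in \cite{EBB21}. Sampling large coordinates more often under an $\ell_1$ budget appears in \cite{ST18,CJST20,JKZ26}. To our knowledge, the entrywise process and its analysis are new.

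\paragraph{Organization.}
Section~\ref{s:prelim} fixes notation and recalls known tools. Section~\ref{s:quantum} proves the two quantum query bounds. Section~\ref{s:classical} develops the classical algorithm and its applications, and Section~\ref{s:con} concludes. Three auxiliary proofs are in the appendices.

\section{Preliminaries}\label{s:prelim}
We write $e$ for an all-ones vector, $e_i$ for a standard basis vector, and $\odot$ for the entrywise product. Scalar functions and quotients act on vectors entrywise. The norm $\|\cdot\|$ is the Euclidean or operator norm. Logarithms are natural, and $\log_+t=\max\{0,\log t\}$.

\subsection*{Order estimates}
The notation $\Ot(\cdot)$ hides factors polylogarithmic in the dimensions, the stated size bounds, and the inverses of the accuracies and failure probabilities. In Section~\ref{s:classical}, an \emph{operation} is a memory access, a comparison, an arithmetic operation, $\exp$ or $\log$ on real numbers, or a uniform sample from $[0,1]$.

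\subsection{The self-dual embedding and its central path}
Put $u=(y,x)$, $\bar z=(u,\beta)$ and $z=(\bar z,\vartheta)\in\R^{\nb}$, with scalars $\beta$ and $\vartheta$. Define
\[
K_0=\begin{bmatrix}0&A\\-A^\top&0\end{bmatrix},\quad
h=\begin{bmatrix}-b\\c\end{bmatrix},\quad
\bar M=\begin{bmatrix}K_0&h\\-h^\top&0\end{bmatrix},\quad
r=e-\bar Me,\quad
M=\begin{bmatrix}\bar M&r\\-r^\top&0\end{bmatrix},
\]
and $q=\nb\,e_{\nb}$. The embedding is $\min\{q^\top z: z\ge0,\ s(z)\ge0\}$, where $s(z)=Mz+q$. We split $s=(\bar s,s_{\nb})$ and $\bar s=(s_u,s_\beta)=(s_y,s_x,s_\beta)$ in the same way as $z$. The three matrices are skew-symmetric, so
\begin{equation}\label{e:id}
\bar s=\bar M(\bar z-\vartheta e)+\vartheta e,\qquad s_{\nb}=\nb-r^\top\bar z,\qquad z^\top s(z)=\nb\vartheta,\qquad s(e)=e .
\end{equation}
The normalization gives $\|h\|\le\sqrt2$, $\|\bar M\|\le3$ and $\|M\|\le7\sqrt{\nb}$.

For $\mu>0$, the \emph{$\mu$-center} $z(\mu)$ is the unique $z>0$ with $z\odot s(z)=\mu e$ \cite{RTV05}. For $\gamma\in(0,1)$, the \emph{narrow} and \emph{wide} neighborhoods \cite{Wri97} are
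\begin{align*}
\Nc_2(\gamma,\mu)&=\{z>0: s(z)>0,\ \|z\odot s(z)-\mu e\|\le\gamma\mu\},\\
\Nc_{-\infty}(\gamma,\mu)&=\{z>0: \vartheta=\mu,\ z\odot s(z)\ge(1-\gamma)\mu e\}.
\end{align*}
The wide neighborhood keeps the property for which centrality is needed. If $z^\circ$ is any optimal solution of the embedding and $z\in\Nc_{-\infty}(\gamma,\mu)$, then $(z^\circ)^\top s(z)+z^\top s(z^\circ)=\nb\mu$. Hence $z\ge(1-\gamma)z^\circ/\nb$, so $\beta$ stays away from zero whenever \eqref{e:LP} is solvable.

\subsection{The potential oracle}
We recall the setting of \cite{QCPM}. Let $\eps\in(0,1)$. A number $R_\infty$ is given with $z_i(\mu),\,s_i(z(\mu))\le R_\infty$ for all $i$ and all $\mu\in[\eps,1]$. Put $\tau_l=\eps/(2R_\infty)$ and $\tau_u=2R_\infty$. Let $\phi$ equal $-\log$ on $[\tau_l,\tau_u]$, continued outside this interval by its second-order Taylor polynomial at the nearer endpoint. The potential is
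\[
\Phi_\mu(z)=\frac{q^\top z}{\mu}+\sum_i\phi(z_i)+\sum_i\phi(s_i(z))-\nb(1-\log\mu).
\]
Its gradient vanishes at $z(\mu)$. Since $\tau_u^{-2}\le\phi''\le\tau_l^{-2}$,
\begin{equation}\label{e:hess}
\tau_u^{-2}(I+M^\top M)\preceq\nabla^2\Phi_\mu\preceq\tau_l^{-2}(I+M^\top M).
\end{equation}
A \emph{query} reversibly evaluates $\Phi_\mu$ at a fixed-point vector, to a precision chosen by the algorithm. At logarithmic precision it can be implemented with $\Ot(\nnz(A))$ gates.

\subsection{Two known subroutines}
The first is Jordan's gradient algorithm. Appendix~\ref{a:jordan} derives the form we use.

\begin{lemma}[\cite{Jor05,GAW19}]\label{l:jordan}
Let $f:\R^N\to\R$ have an $H$-Lipschitz gradient, and let $\|\nabla f(z)\|_\infty\le B$, where $B,H\ge1$. For $\xi,\nu\in(0,1)$, a quantum algorithm finds $\nabla f(z)$ to $\ell_\infty$-error $\xi$ with probability at least $1-\nu$. It uses $\Oh(\log(2N/\nu))$ queries with $\Oh(\log(2NHB/\xi))$ fractional bits, and $\Ot(N)$ other gates.
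\end{lemma}

The second is Nesterov's method with inexact gradients, specialized to a uniform error bound.

\begin{lemma}[Proposition 4 in \cite{SLB11}]\label{l:agd}
Let $f$ be $\sigma$-strongly convex with a $\kappa\sigma$-Lipschitz gradient. If every gradient is computed with Euclidean error at most $\xi$, the accelerated gradient iterates satisfy
\[
f(w^{(k)})-\min f\le4(1-\kappa^{-1/2})^k\big(f(w^{(0)})-\min f\big)+16\kappa\xi^2/\sigma .
\]
\end{lemma}

\section{The quantum query complexity of the central path}\label{s:quantum}

\subsection{A dimension-free algorithm}
\begin{theorem}\label{t:upper}
Let $\eps,\gamma,\nu\in(0,1)$. With probability at least $1-\nu$, a quantum algorithm returns a point of $\Nc_2(\gamma,\eps)$ using $\Ot(R_\infty^2/\eps)$ queries to $\Phi_\eps$ and $\Ot(R_\infty^2\,\nnz(A)/\eps)$ gates, without QRAM.
\end{theorem}
\begin{proof}
We first learn $r$. By \eqref{e:id} we have $e+M^\top e=q$, and therefore
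\[
\nabla\Phi_\eps(0)=\big(\eps^{-1}+\phi'(0)\big)q+\big(\phi'(\nb)-\phi'(0)\big)M^\top e_{\nb}.
\]
The first $\nb-1$ entries of this vector equal $-(\phi'(\nb)-\phi'(0))\,r$. The scalar factor is known and is at least $1/\tau_l\ge1$. One application of Lemma~\ref{l:jordan} thus yields $\tilde r$ with $\|\tilde r-r\|\le1$.

Let $W=\left[\begin{smallmatrix}0&\tilde r\\-\tilde r^\top&0\end{smallmatrix}\right]$ and $P=I+W^\top W$. Since $\|M-W\|\le4$,
\[
P/33\preceq I+M^\top M\preceq33P .
\]
The matrix $W^\top W$ is $\|\tilde r\|^2$ times a known projector of rank two, so $P^{-1/2}$ can be applied with $\Oh(\nb)$ arithmetic operations. By \eqref{e:hess}, the function $f(w)=\Phi_\eps(P^{-1/2}w)$ satisfies the hypotheses of Lemma~\ref{l:agd} with $\sigma=1/(33\tau_u^2)$ and $\sqrt\kappa=132R_\infty^2/\eps$.

Run the accelerated method from $0$, taking gradients from Lemma~\ref{l:jordan} and counting rounding as gradient error. The initial gap, and hence all iterates and gradients, are polynomially bounded in $\nb$, $R_\infty$ and $1/\eps$. So logarithmic precision suffices. After $\Ot(\sqrt\kappa)$ steps, strong convexity gives a point $z$ with
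\[
\|z-z(\eps)\|\le\frac{\gamma\eps}{16R_\infty\sqrt{\nb}},\qquad\text{and hence}\qquad\|s(z)-s(z(\eps))\|\le\frac{7\gamma\eps}{16R_\infty}.
\]
All coordinates and slacks of $z(\eps)$ lie in $[\eps/R_\infty,R_\infty]$. It follows that $z,s(z)>0$ and $\|z\odot s(z)-\eps e\|\le\gamma\eps$. A union bound over the gradient estimates completes the proof.
\end{proof}

If $A$, $b$ and $c$ are given explicitly, the gradients can be computed classically with the same number of gates.

\subsection{A matching lower bound}
Let $k\ge4$ be even, with $2k\le\min\{m,n\}$. Let $E_m\in\R^{m\times k}$ be the stack of $I/\sqrt2$, $-I/\sqrt2$ and a zero block, and define $E_n$ likewise. Both have orthonormal columns. For an orthogonal $k\times k$ matrix $U$, set
\begin{equation}\label{e:hard}
B=\tfrac12(I-U),\qquad A=E_mBE_n^\top,\qquad b=k^{-1/2}E_me_1,\qquad c=0 .
\end{equation}
These data are normalized. Moreover $K_0e=0$ and $h^\top e=0$, so $r$ does not depend on $U$, and
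\begin{equation}\label{e:hardslack}
s_y-\vartheta e=Ax-(\beta-\vartheta)b,\qquad s_x-\vartheta e=-A^\top y,\qquad s_\beta-\vartheta=b^\top y .
\end{equation}

\begin{lemma}\label{l:hard}
Every instance \eqref{e:hard} admits $R_\infty=3$. Every $z\in\Nc_2(\gamma,\eps)$ satisfies $\vartheta\le3\eps/2$ and $\|s_u-\vartheta e\|\le11\vartheta$.
\end{lemma}
\begin{proof}
Equation \eqref{e:hardslack} gives, for every $z$,
\begin{equation}\label{e:hardid}
(u-e)^\top(\vartheta e-s_u)=(\beta-\vartheta)(s_\beta-\vartheta).
\end{equation}
At the $\mu$-center, $\vartheta=\mu$ and $s=\mu/z$. For $\mu\le1$, equation \eqref{e:hardid} then reads
\[
\sum_i(u_i+u_i^{-1}-2)=(\beta-\mu)(\beta^{-1}-1)\le1 .
\]
The left side is nonnegative, so $\beta\in[\mu,1]$, and each $u_i$ lies in $[1/3,3]$. This proves the first claim.

Now let $z\in\Nc_2(\gamma,\eps)$. By \eqref{e:id}, $\vartheta$ is the mean of the products $z_is_i$. Hence $|\vartheta-\eps|\le\eps/2$, and $\zeta:=z\odot s/\vartheta-e$ has norm at most $2$. The right side of \eqref{e:hardid}, divided by $\vartheta$, equals $\beta s_\beta/\vartheta-\beta-s_\beta+\vartheta\le5$.

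By \eqref{e:hardslack}, the entries of $s_u$ other than $\vartheta$ come in pairs $s_i=\vartheta(1+t)$, $s_j=\vartheta(1-t)$ with $0\le t<1$. For such a pair,
\[
u_j=\frac{1+\zeta_j}{1-t}\ge1-|\zeta_j|,\qquad u_i=\frac{1+\zeta_i}{1+t}\le1-\frac t2+|\zeta_i| .
\]
The pair contributes $t(u_j-u_i)\ge t^2/4-2(\zeta_i^2+\zeta_j^2)$ to the left side of \eqref{e:hardid} divided by $\vartheta$. Summing over the pairs gives $\sum t^2\le4(5+8)=52$. Thus $\|s_u-\vartheta e\|^2\le104\vartheta^2$.
\end{proof}

Let $O^+$ and $O^-$ be the uniform distributions on orthogonal $k\times k$ matrices of determinant $+1$ and $-1$. The next lemma is proved in Appendix~\ref{a:rmt}.

\begin{lemma}\label{l:rmt}
If $U\sim O^-$, then with probability at least $19/20$ some unit vector $\psi$ satisfies $\psi^\top B=0$ and $|\psi_1|\ge1/(20\sqrt k)$. If $U\sim O^+$, then with probability at least $19/20$ the matrix $B$ is invertible and $\|B^{-1}e_1\|\le57\sqrt k$.
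\end{lemma}

\begin{lemma}\label{l:blind}
Suppose that a quantum algorithm makes $T<k/4$ queries, at any finite precision, to functions of $z$ and $s(z)$ for the instance \eqref{e:hard}. Then its average acceptance probability is the same under $O^+$ and $O^-$.
\end{lemma}
\begin{proof}
Consider a query, possibly controlled or inverted. Each of its matrix elements in the computational basis is a bounded measurable function of $(UE_n^\top x,\,U^\top E_m^\top y)$, where $x$ and $y$ are determined by the basis states. The acceptance probability is a finite linear combination of products of $2T$ such elements. Each product is a function of $(UX,U^\top Y)$ for fixed $X,Y\in\R^{k\times2T}$. It suffices to show that this pair has the same law under $O^+$ and $O^-$.

Its characteristic function at $(\Xi,\Upsilon)$ is $\E\exp(\mathrm i\Tr(UQ))$, where $Q=X\Xi^\top+\Upsilon Y^\top$ has rank at most $4T<k$. Choose a reflection $S$ with $SQ=Q$. The map $U\mapsto US$ exchanges $O^+$ and $O^-$ and preserves $\Tr(UQ)$.
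\end{proof}

\begin{theorem}\label{t:lower}
Let $\eps,\gamma\in(0,1)$. Let $k$ be the largest even integer not exceeding
\[
\min\Big\{\frac m2,\ \frac n2,\ \frac{1-\gamma}{10^6\,\eps}\Big\},
\]
and assume $k\ge4$. Suppose that a quantum algorithm returns a point of $\Nc_2(\gamma,\eps)$ with probability at least $2/3$ on every normalized $m\times n$ instance with $R_\infty=3$. Then it makes at least $k/4$ queries to the potentials $\Phi_\mu$.
\end{theorem}
\begin{proof}
Run the algorithm on \eqref{e:hard}, and suppose that its output lies in $\Nc_2(\gamma,\eps)$. We combine \eqref{e:hardslack} with Lemma~\ref{l:hard}.

In the first event of Lemma~\ref{l:rmt},
\[
|\beta-\vartheta|\,k^{-1/2}|\psi_1|=|\psi^\top E_m^\top(s_y-\vartheta e)|\le11\vartheta .
\]
Hence $\beta\le221k\vartheta\le332k\eps<(1-\gamma)/1000$. In the second event,
\[
s_\beta-\vartheta=-k^{-1/2}(B^{-1}e_1)^\top E_n^\top(s_x-\vartheta e)\le627\vartheta .
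\]
Hence $s_\beta\le942\eps$, and $\beta\ge(1-\gamma)\eps/s_\beta>(1-\gamma)/1000$.

Accept when $\beta>(1-\gamma)/1000$. The acceptance probability is at least $19/30$ under $O^+$ and at most $11/30$ under $O^-$. Lemma~\ref{l:blind} gives the claim.
\end{proof}

\section{A classical process that finds the central path}\label{s:classical}
We first solve a general system of complementarity equations. The embedding and the original problem are then treated as two special cases.

\subsection{Continued complementarity equations}
Define the increasing $C^1$ function
\[
\ell(t)=\begin{cases}-1/t,&0<t\le1,\\ \log t-1,&t\ge1 .\end{cases}
\]
It continues the derivative of the logarithmic barrier by that of the entropy. For all $t>0$,
\begin{equation}\label{e:ell}
t\ell'(t)=\max\{1,1/t\},\qquad t\ell(t)\ge\max\{-1,\,t-3\},\qquad \ell(t)\le-1/t+\log_+t .
\end{equation}

Fix a skew-symmetric $K\in\R^{N\times N}$, vectors $g\in\R^N$ and $\tau\in\R^N_{>0}$, and a number $\eta>0$. We want to solve
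\begin{equation}\label{e:F}
F(z):=Kz+g+\eta\,\ell(z/\tau)=0,\qquad z>0 .
\end{equation}
When $z_i\le\tau_i$, the $i$-th equation is the complementarity equation $z_i(Kz+g)_i=\eta\tau_i$. The system has a unique solution $z^\star$; see Appendix~\ref{a:exist}.

\begin{definition}[Weighting]
Let $\Ec=\{(i,j):K_{ij}\ne0\}$. A \emph{weighting of width $\Lambda\ge1$} is a family of numbers $p_{ij}>0$, $(i,j)\in\Ec$, such that, with $\theta_{ij}:=|K_{ij}|/(\Lambda\sqrt{p_{ij}})$,
\[
\sum_jp_{ij}\le1\quad\text{for all }i,\qquad\sum_i\theta_{ij}\le1\quad\text{for all }j .
\]
\end{definition}

The existence of such a weighting implies that every row and column of $K$ has $\ell_1$-norm at most $\Lambda$. For $K=K_0$, the choice $p_{ij}=1/d_i$ has width $\rho$. Indeed, the columns of $K_0$ have Euclidean norm at most one, so Cauchy--Schwarz gives
\begin{equation}\label{e:width}
\sum_i|(K_0)_{ij}|\sqrt{d_i}\le\Big(\sum_{i\sim j}d_i\Big)^{1/2}\le\rho .
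\end{equation}

\subsection{The process and its Lyapunov function}
The state consists of $z\in\R^N_{>0}$ and a number $v_{ij}>0$ for each $(i,j)\in\Ec$. We think of $v_{ij}$ as the copy of $z_j$ that row $i$ currently uses. The state evolves in continuous time by two rules.

\begin{description}
\item[Flow.] Between jumps, $v$ is constant and
\begin{equation}\label{e:flow}
\dot z_i=-z_i\big(f_i+\eta\,\ell(z_i/\tau_i)\big),\qquad f_i:=g_i+\sum_jK_{ij}v_{ij}.
\end{equation}
\item[Jumps.] Each entry $(i,j)\in\Ec$ fires at rate
\begin{equation}\label{e:rate}
\lambda_{ij}=\Lambda\big(p_{ij}z_i+\theta_{ij}(z_j+v_{ij})\big).
\end{equation}
When it fires we make the following updates, with all right sides evaluated before the jump:
\begin{equation}\label{e:jump}
z_i\leftarrow z_i\exp\Big(-\frac{K_{ij}(z_j-v_{ij})}{\lambda_{ij}}\Big),\qquad
z_j,\ v_{ij}\leftarrow\big(z_j\,v_{ij}^{\theta_{ij}}\big)^{1/(1+\theta_{ij})}.
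\end{equation}
\end{description}
The two updates do not conflict, since $i\ne j$. The flow is explicit. For $a=z_i/\tau_i$ it is given by the linear equations
\begin{equation}\label{e:explicit}
\dot a=\eta-f_ia\quad(a\le1),\qquad \tfrac{d}{dt}\log a=\eta-f_i-\eta\log a\quad(a\ge1).
\end{equation}
Its trajectories are monotone and positive, and they exist for all time.

For $a,t>0$ let $D(a,t)=t-a-a\log(t/a)$, and extend $D$ to vectors by summing over coordinates. The inequality $\log x\le x-1$, applied to $\sqrt{t/a}$ and to $t/(2a)$, gives
\begin{equation}\label{e:D}
D(a,t)\ge(\sqrt t-\sqrt a)^2,\qquad t\le2D(a,t)+2a .
\end{equation}
Our Lyapunov function is
\[
V(z,v)=D(z^\star,z)+\sum_{(i,j)\in\Ec}\theta_{ij}\,D(z_j^\star,v_{ij}).
\]
Let $\mathcal L$ be the generator of the process. Thus $\mathcal LV$ is the derivative of $V$ along the flow plus $\sum\lambda_{ij}\Delta_{ij}$, where $\Delta_{ij}$ is the change in $V$ when $(i,j)$ fires.

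\begin{lemma}[Drift]\label{l:drift}
At every state, $\mathcal LV\le-\eta\,D(z^\star,z)$.
\end{lemma}
\begin{proof}
Fix $(i,j)\in\Ec$, and drop the subscripts from $p$, $\theta$, $\lambda$ and $v$. Put $\zeta=K_{ij}(z_j-v)/\lambda$. By \eqref{e:rate}, $|\zeta|\le|K_{ij}|/(\Lambda\theta)=\sqrt p\le1$. The first update in \eqref{e:jump} therefore changes $V$ by
\[
z_i(\exp(-\zeta)-1)+z_i^\star\zeta\le-(z_i-z_i^\star)\zeta+z_i\zeta^2 .
\]
The second update preserves $\log z_j+\theta\log v$. Since $\theta\le1$, the weighted arithmetic-geometric mean inequality gives
\[
(1+\theta)(z_jv^\theta)^{1/(1+\theta)}\le(1-\theta)z_j+2\theta\sqrt{z_jv}.
\]
So the second update changes $V$ by at most
\[
-\theta(\sqrt{z_j}-\sqrt v)^2\le-\frac{\theta(z_j-v)^2}{2(z_j+v)} .
\]
Adding the two changes and multiplying by $\lambda$,
\[
\lambda\Delta_{ij}\le-(z_i-z_i^\star)K_{ij}(z_j-v)+(z_j-v)^2\left[\frac{K_{ij}^2z_i}{\lambda}-\frac{\lambda\theta}{2(z_j+v)}\right].
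\]
The bracket is nonpositive, because \eqref{e:rate} gives
\[
\lambda^2\theta\ge4\Lambda^2p\,\theta^2z_i(z_j+v)=4K_{ij}^2z_i(z_j+v).
\]

Along the flow, $V$ has derivative $-\sum_i(z_i-z_i^\star)(f_i+\eta\ell(z_i/\tau_i))$. When we add the jump terms, the copies $v_{ij}$ cancel, which leaves $\mathcal LV\le-(z-z^\star)^\top F(z)$. Now use $F(z^\star)=0$, the skew-symmetry of $K$, and $t\ell'(t)\ge1$:
\begin{align*}
(z-z^\star)^\top F(z)&=\eta\sum_i(z_i-z_i^\star)\big(\ell(z_i/\tau_i)-\ell(z_i^\star/\tau_i)\big)\\
&\ge\eta\sum_i(z_i-z_i^\star)\log(z_i/z_i^\star)=\eta\big(D(z^\star,z)+D(z,z^\star)\big).\qedhere
\end{align*}
\end{proof}

An \emph{epoch} started at $z$ sets $v_{ij}=z_j$ for all $(i,j)\in\Ec$. It draws an independent time $T$ uniformly from $[0,4/\eta]$, runs the process until time $T$, and returns the current vector $z^+$.

\begin{lemma}[One epoch]\label{l:epoch}
Let $\bar D=D(z^\star,z)$ at the start of an epoch. The process makes finitely many jumps almost surely, and
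\begin{itemize}
\item[(i)] $\E\,D(z^\star,z^+)\le\bar D/2$;
\item[(ii)] for each $L>0$, the function $V$ reaches $L$ with probability at most $2\bar D/L$;
\item[(iii)] at every time, $\E\big[2\|z\|_1+\sum\theta_{ij}v_{ij}\big]\le8\bar D+6\|z^\star\|_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Initially $V\le2\bar D$. Let $T_L$ be the first time at which $V\ge L$. The sublevel sets of $V$ are compact subsets of the state space, so rates and jump sizes are bounded before $T_L$. Dynkin's formula for piecewise deterministic processes \cite{Dav93} and Lemma~\ref{l:drift} give
\[
\E\,V(t\wedge T_L)+\eta\,\E\int_0^{t\wedge T_L}D(z^\star,z(t'))\,dt'\le2\bar D .
\]
This proves (ii). It also shows that $T_L\to\infty$ almost surely as $L\to\infty$, so jumps do not accumulate. By Fatou's lemma the inequality holds without $T_L$. Taking $t=4/\eta$ proves (i). By \eqref{e:D}, the quantity in (iii) is at most $4V+6\|z^\star\|_1$, and $\E\,V\le2\bar D$.
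\end{proof}

\subsection{Simulating the process}
\begin{theorem}\label{t:solver}
Suppose that we are given a weighting of $K$ of width $\Lambda$, a bound $R\ge\max\{1,\|z^\star\|_1\}$, and $\xi>0$. A randomized algorithm returns $z>0$ with
\[
\|z\|_1\le2R,\qquad\|F(z)\|_\infty\le\xi,
\]
after an expected number $\Ot(N+|\Ec|+\Lambda R/\eta)$ of operations. The hidden factor is polylogarithmic in $N$, $\Lambda$, $R$, $\|g\|_\infty$, $\eta$, $1/\eta$, $1/\xi$ and $1/\min_i\tau_i$.
\end{theorem}
\begin{proof}
Define
\[
H=\eta+\Lambda R+\|g\|_\infty,\qquad z_{\min}=\frac\eta H\min_i\tau_i,\qquad\kappa=\min\Big\{\frac12,\frac{\xi}{5H}\Big\},\qquad D_0=R(1+\log N).
\]
Let $J$ be the least positive integer with $2^{-J}D_0\le\kappa^2z_{\min}/36$, and let $Z=16JD_0+2R$. A \emph{trial} starts from $(R/N)e$ and runs $J$ consecutive epochs. It is aborted if some $z_i$ exceeds $Z$. We repeat trials until one ends at a point with the two required properties, which can be checked in $\Oh(N+|\Ec|)$ operations.

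\emph{A trial succeeds with probability at least $1/2$.} At the starting point, $D(z^\star,z)\le D_0$. First ignore aborts. By Lemma~\ref{l:epoch}(i) and Markov's inequality, the final point has $D(z^\star,z)\le\kappa^2z_{\min}/9$ with probability at least $3/4$. By Lemma~\ref{l:epoch}(ii), $V$ stays below $8JD_0$ in all epochs with probability at least $3/4$. In that case \eqref{e:D} gives $z_i\le Z$ throughout, so the trial is not aborted.

Suppose that both events occur. If $z_i^\star\le\tau_i$, then $\eta\tau_i/z_i^\star=(Kz^\star+g)_i\le H$. Hence for every $i$,
\[
\eta\max\{1,\tau_i/z_i^\star\}\le H\qquad\text{and}\qquad z_i^\star\ge z_{\min}.
\]
Now \eqref{e:D} gives $|z_i/z_i^\star-1|\le\kappa$, so $\|z\|_1\le2R$. Between $z_i/\tau_i$ and $z_i^\star/\tau_i$ we have $\ell'\le4\ell'(z_i^\star/\tau_i)$. Therefore $\|F(z)\|_\infty\le\kappa\Lambda R+4\kappa H\le\xi$.

\emph{Clocks.} We use the next-reaction method \cite{GB00}. Each entry $(i,j)$ has a clock of rate $\Lambda\theta_{ij}v_{ij}$, which fires that entry. Each coordinate $i$ has a clock of rate $2\Lambda z_i(t)$. When it rings, it fires $(i,j)$ with probability $p_{ij}/2$, fires $(j,i)$ with probability $\theta_{ji}/2$, and otherwise does nothing. These probabilities are fixed, so the choice takes one binary search. The total rate at which $(i,j)$ fires is exactly \eqref{e:rate}. By Lemma~\ref{l:epoch}(iii), the expected number of rings in an epoch is at most
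\[
\frac{4\Lambda}{\eta}(8D_0+6R)=\Ot(\Lambda R/\eta).
\]

\emph{Cost of a ring.} For each $i$ we store $f_i$, the last time at which $z_i$ or $f_i$ jumped, and the value of $z_i$ at that time. Then \eqref{e:explicit} gives $z_i(t)$ in $\Oh(1)$ operations. The next ring times of all clocks are kept in a heap. Firing $(i,j)$ changes only $z_i$, $z_j$, $v_{ij}$ and $f_i$. So at most three clocks must be rescheduled after a ring, and the others keep their scheduled times. An entry clock has constant rate between its updates and needs one exponential sample.

A coordinate clock is rescheduled by thinning \cite{LS79}. Follow the monotone trajectory of $z_i$ under the current $f_i$ until the end of the epoch. If it passes $Z$ earlier, stop there and schedule an abort, which is cancelled if the clock is rescheduled first. Cut the trajectory where it crosses the levels $2^k\eta/\Lambda$, $k\ge0$. This gives $\Oh(\log(2+\Lambda Z/\eta))$ pieces, whose endpoints are explicit by \eqref{e:explicit}. On a piece where $z_i$ has maximum $z_{\max}$, propose times at the constant rate $2\Lambda z_{\max}$ and accept each with probability $z_i(t)/z_{\max}$. Stop at the first acceptance. Above level $\eta/\Lambda$, each proposal is accepted with probability at least $1/2$. Below it, the expected number of proposals is at most $2\eta\cdot4/\eta=8$.

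Thus a ring costs $\Ot(1)$ operations in expectation, conditionally on the past. Starting and finishing an epoch costs $\Ot(N+|\Ec|)$. Since $J=\Ot(1)$ and the expected number of trials is at most two, the bound follows.
\end{proof}

\subsection{The central path algorithm}
We would like to apply Theorem~\ref{t:solver} with $K=\bar M$. The obstacle is the dense row and column of $\beta$, which can make the width as large as $\sqrt{\nb}$. We rescale $\beta$ and give it a larger barrier weight. The rescaling is affordable because $\beta\|h\|_1=\Oh(\rho\nb)$ near the central path.

\begin{theorem}\label{t:wide}
Let $\eps\in(0,1/2]$ and $\gamma\in(0,1)$. For every normalized instance, a randomized algorithm returns a point of $\Nc_{-\infty}(\gamma,\eps)$ after an expected number $\Ot\big(\rho\nb/(\gamma\eps)\big)$ of operations.
\end{theorem}
\begin{proof}
Set
\[
N=\nb-1,\qquad\alpha=\frac\gamma2,\qquad\eta=\frac{\alpha\eps}{80\log(20N)},\qquad\chi=\max\Big\{1,\frac{\|h\|_1}{\rho}\Big\}\le\sqrt{2N},
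\]
and let $X=\diag(1,\dots,1,\chi)$. We solve \eqref{e:F}, in a variable $w$, for
\[
K=X^{-1}\bar MX^{-1},\qquad g=\eps X^{-1}r,\qquad\tau_i=\frac\eps\eta\ \ (i<N),\qquad\tau_N=\frac\eps\eta+20N .
\]
Given $w$, put $\bar z=X^{-1}w$ and $\bar s=X(Kw+g)=\bar M\bar z+\eps r$. Then $\bar z_i\bar s_i=w_i(Kw+g)_i$.

\emph{Width.} For $i,j<N$, take $p_{ij}=1/(2d_i)$, $p_{iN}=1/2$ and $p_{Nj}=h_j^2/\|h\|^2$ on the nonzero entries of $K$. By \eqref{e:width}, the sum $\sum_i|K_{ij}|/\sqrt{p_{ij}}$ is at most $\sqrt2\rho+\|h\|$ for $j<N$. For $j=N$ it is $\sqrt2\|h\|_1/\chi\le\sqrt2\rho$. So this weighting has width $\Lambda=3\rho$.

\emph{Size of the solution.} Let $w$ be the exact solution. By \eqref{e:ell}, $\bar z_i\bar s_i\le\eta\tau_i$. If $\bar s_i<0$, then $w_i>\tau_i$, which forces $\bar z_i\ge2\eps$. Whatever the sign of $\bar s_i$, it follows that
\[
(\bar z_i-\eps)\bar s_i\le\eta\tau_i-\eps|\bar s_i| .
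\]
By \eqref{e:id} and skew-symmetry, the left sides sum to $\eps\|\bar z\|_1-N\eps^2$. Since $\eta\|\tau\|_1\le2N\eps$, we obtain
\[
\|\bar z\|_1+\|\bar s\|_1\le3N .
\]
Next, \eqref{e:id} gives $(\beta-\eps)h=s_u-\eps e-K_0(u-\eps e)$. The columns of $K_0$ have $\ell_1$-norm at most $\rho$, so $(\beta-\eps)\|h\|_1\le4\rho N$. If $\chi>1$, this yields $w_N=\chi\beta\le4N+\eps\chi\le5N$. If $\chi=1$, then $w_N\le3N$. In both cases $\|w\|_1\le10N$.

\emph{The approximate solution.} Apply Theorem~\ref{t:solver} with $R=10N$ and $\xi=\eta/\chi$. From now on $w$ denotes its output, so $\|w\|_1\le20N$. For $i<N$, the last inequality of \eqref{e:ell} gives $\bar s_i\ge\eps/\bar z_i-\eta\log(20N)-\eta$. For $i=N$ we have $w_N\le\tau_N$, and so $\bar s_N\ge\chi(\eta\tau_N/w_N-\xi)\ge\eps/\beta-\eta$. Therefore
\begin{equation}\label{e:s1}
\bar s_i\ge\eps/\bar z_i-\alpha\eps\qquad(i\le N).
\end{equation}
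Moreover,
\[
\eps\,r^\top\bar z=\bar z^\top\bar s\le\eta\|\tau\|_1+\xi\|w\|_1\le N\eps+40N\eta\le N\eps(1+\alpha/2).
\]
The point $\hat z=(\bar z,\eps)$ thus has first $N$ slacks $\bar s$ and last slack at least $1-\alpha N/2$.

\emph{Restoring feasibility.} Return $z=(1-\alpha)\hat z+\alpha\eps e$. Its last coordinate is $\vartheta=\eps$, and
\[
s(z)=(1-\alpha)s(\hat z)+\alpha\eps e+\alpha(1-\eps)q .
\]
For $i\le N$, inequality \eqref{e:s1} gives $s_i(z)\ge(1-\alpha)\eps/\bar z_i$. Hence $z_is_i(z)\ge(1-\alpha)^2\eps\ge(1-\gamma)\eps$. For the last coordinate,
\[
s_{\nb}(z)\ge(1-\alpha)(1-\alpha N/2)+\alpha\nb/2\ge1-\alpha .
\]
So $z\in\Nc_{-\infty}(\gamma,\eps)$.

The cost is $\Ot(\nnz(A)+\rho N/\eta)$. Summing over $j$ in \eqref{e:rho} gives $(m+n)\rho^2\ge\sum_id_i^2\ge4\,\nnz(A)^2/(m+n)$. Hence $\nnz(A)\le\rho\nb$, and the second term dominates.
\end{proof}

\subsection{Solving the original problem}
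\begin{theorem}\label{t:LP}
Suppose that \eqref{e:LP} has an optimal pair with $\|x_*\|_1+\|y_*\|_1\le R_1$, for a given $R_1\ge1$. For $\delta\in(0,1)$, a randomized algorithm returns $x,y\ge0$ with $\|x\|_1+\|y\|_1=\Ot(R_1)$ and
\[
Ax\ge b-\delta e,\qquad A^\top y\le c+\delta e,\qquad c^\top x-b^\top y\le\delta,
\]
after an expected number $\Ot(\nnz(A)+\rho R_1/\delta)$ of operations.
\end{theorem}
\begin{proof}
In \eqref{e:F} take $N=m+n$, $K=K_0$, $g=h$ and $\tau=e/N$. By \eqref{e:width} we may take $\Lambda=\rho$. Set
\[
R=2R_1\big(3+\log(NR_1)\big),\qquad\eta=\frac{\delta}{2\log(2NR)},\qquad\xi=\frac{\delta}{4R}.
\]
We check that $S:=\|z^\star\|_1\le R$, and may assume $S\ge R_1$. The point $u^\circ=(y_*,x_*)$ has slack $s^\circ=K_0u^\circ+h\ge0$ with $(u^\circ)^\top s^\circ=0$. By skew-symmetry,
\[
-\eta\,(z^\star-u^\circ)^\top\ell(Nz^\star)=(z^\star-u^\circ)^\top s^\circ\ge0 .
\]
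Together with \eqref{e:ell}, this gives
\[
S-3\le\sum_iz_i^\star\,\ell(Nz_i^\star)\le\sum_iu_i^\circ\,\ell(Nz_i^\star)\le R_1\log(NS).
\]
So $t=S/R_1$ satisfies $t\le3+\log(NR_1)+t/2$, which means $S\le R$.

Let $z=(y,x)$ be the output of Theorem~\ref{t:solver}. By \eqref{e:ell}, every entry of $K_0z+h=(Ax-b,\ c-A^\top y)$ is at least $-\eta\log(2NR)-\xi\ge-\delta$. Finally,
\[
c^\top x-b^\top y=z^\top(K_0z+h)\le\eta\|\tau\|_1+2R\xi\le\delta .\qedhere
\]
\end{proof}

This proof uses the normalization only through \eqref{e:width}. It is enough that the rows and columns of $A$ have Euclidean norm at most one, and that $b$ and $c$ have polynomially bounded entries.

\section{Conclusion and outlook}\label{s:con}
In the setting of the QCPM, and for $1/\eps\le\min\{m,n\}$, the quantum query complexity of approximating the $\eps$-center is $1/\eps$ up to logarithmic factors. Without any bound on the path, a classical process with one clock per matrix entry reaches the wide neighborhood in $\Ot(\rho\nb/\eps)$ operations. It also solves $\ell_1$-bounded problems in $\Ot(\nnz(A)+\rho R_1/\delta)$ operations.

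Several questions remain. Our lower bound concerns queries to dense instances, so it does not exclude a quantum saving in gates that exploits an explicit sparse matrix. We do not know whether $\rho\nb$ can be replaced by $\nnz(A)$ for irregular matrices, or what the narrow neighborhood costs when $R_\infty$ is large. A finite-precision analysis of Theorem~\ref{t:solver} would also be useful.

\begin{thebibliography}{99}\small
\bibitem{AM22} A.~Alacaoglu and Y.~Malitsky. Stochastic variance reduction for variational inequality methods. COLT, 2022.
\bibitem{AGGW20} J.~van Apeldoorn, A.~Gily\'en, S.~Gribling and R.~de Wolf. Convex optimization using quantum oracles. \emph{Quantum} 4:220, 2020.
\bibitem{AG26} S.~Apers and S.~Gribling. Quantum speedups for linear programming via interior point methods. \emph{SIAM J. Comput.} 55, 2026.
\bibitem{ACF26} B.~Augustino, S.~Chakrabarti, E.~Fontana, D.~Herman, J.~L.~Kim, G.~Ozgul and N.~Voronova. Near-optimal quantum lower bounds for convex optimization via Fourier rank. arXiv:2609.09035, 2026.
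\bibitem{QCPM} B.~Augustino, J.~Leng, J.~Bao, G.~Nannicini, T.~Terlaky and X.~Wu. A quantum central path algorithm for linear optimization. arXiv:2311.03977, revised version.
\bibitem{BB16} P.~Balamurugan and F.~Bach. Stochastic variance reduction methods for saddle-point problems. NeurIPS, 2016.
\bibitem{BGJST23} A.~Bouland, Y.~Getachew, Y.~Jin, A.~Sidford and K.~Tian. Quantum speedups for zero-sum games via improved dynamic Gibbs sampling. ICML, 2023.
\bibitem{CJST20} Y.~Carmon, Y.~Jin, A.~Sidford and K.~Tian. Coordinate methods for matrix games. FOCS, 2020. arXiv:2009.08447.
\bibitem{CCLW20} S.~Chakrabarti, A.~M.~Childs, T.~Li and X.~Wu. Quantum algorithms and lower bounds for convex optimization. \emph{Quantum} 4:221, 2020.
\bibitem{Chi26} A.~M.~Childs. Quantum lower bounds for convex optimization and real matrix-vector query problems. arXiv:2609.05679, 2026.
\bibitem{CLS21} M.~B.~Cohen, Y.~T.~Lee and Z.~Song. Solving linear programs in the current matrix multiplication time. \emph{J. ACM} 68, 2021.
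\bibitem{Dav93} M.~H.~A.~Davis. \emph{Markov Models and Optimization}. Chapman and Hall, 1993.
\bibitem{EBB21} M.~Even, R.~Berthier, F.~Bach, N.~Flammarion, P.~Gaillard, H.~Hendrikx, L.~Massouli\'e and A.~Taylor. Continuized accelerations of deterministic and stochastic gradient descents, and of gossip algorithms. NeurIPS, 2021.
\bibitem{FP03} F.~Facchinei and J.-S.~Pang. \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.
\bibitem{GB00} M.~A.~Gibson and J.~Bruck. Efficient exact stochastic simulation of chemical systems with many species and many channels. \emph{J. Phys. Chem. A} 104, 2000.
\bibitem{GAW19} A.~Gily\'en, S.~Arunachalam and N.~Wiebe. Optimizing quantum optimization algorithms via faster quantum gradient computation. SODA, 2019.
\bibitem{GANW25} S.~Gribling, S.~Apers, H.~Nieuwboer and M.~Walter. Self-concordant Schr\"odinger operators: spectral gaps and optimization without condition numbers. arXiv:2510.06115, 2025.
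\bibitem{HWO26} D.~Herman, J.~Watkins, G.~Ozgul, J.~Shen, B.~Augustino, J.~L.~Kim and S.~Chakrabarti. Quantum simulation on Riemannian manifolds. arXiv:2610.03673, 2026.
\bibitem{HS98} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.
\bibitem{JKZ26} S.~Jiang, R.~Kyng and G.~Z\"ocklein. Solving linear programs in truly matrix multiplication time. arXiv:2612.24403, 2026.
\bibitem{Jor05} S.~P.~Jordan. Fast quantum algorithm for numerical gradient estimation. \emph{Phys. Rev. Lett.} 95:050501, 2005.
\bibitem{KOS26} I.~Karmarkar, L.~O'Carroll and A.~Sidford. Solving matrix games with near-optimal matvec complexity. STOC, 2026. arXiv:2601.02347.
\bibitem{LS79} P.~A.~W.~Lewis and G.~S.~Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Res. Logist. Quart.} 26, 1979.
\bibitem{Mec19} E.~Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
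\bibitem{Nem04} A.~Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.} 15, 2004.
\bibitem{RTV05} C.~Roos, T.~Terlaky and J.-Ph.~Vial. \emph{Interior Point Methods for Linear Optimization}. Springer, 2005.
\bibitem{SLB11} M.~Schmidt, N.~Le Roux and F.~Bach. Convergence rates of inexact proximal-gradient methods for convex optimization. NeurIPS, 2011.
\bibitem{She17} J.~Sherman. Area-convexity, $\ell_\infty$ regularization, and undirected multicommodity flow. STOC, 2017.
\bibitem{ST18} A.~Sidford and K.~Tian. Coordinate methods for accelerating $\ell_\infty$ regression and faster approximate maximum flow. FOCS, 2018.
\bibitem{Wri97} S.~J.~Wright. \emph{Primal-Dual Interior-Point Methods}. SIAM, 1997.
\bibitem{YTM94} Y.~Ye, M.~J.~Todd and S.~Mizuno. An $O(\sqrt nL)$-iteration homogeneous and self-dual linear programming algorithm. \emph{Math. Oper. Res.} 19, 1994.
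\end{thebibliography}

\appendix
\section*{Appendices}

\section{Gradient estimation}\label{a:jordan}
\begin{proof}[Proof of Lemma~\ref{l:jordan}]
Let $Q$ be the least power of two with $Q\ge40B/\xi$, and let $\Delta>0$ be a step size. Prepare the uniform superposition over $k\in\{0,\dots,Q-1\}^N$. With two queries of accuracy $\xi'$, apply the phase $2\pi f(z+\Delta k)/(4B\Delta)$. Up to a global phase, it differs from $2\pi k^\top\nabla f(z)/(4B)$ by at most
\[
\frac{2\pi\,(H\Delta^2Q^2N/2+\xi')}{4B\Delta}.
\]
This is at most $1/100$ for inverse-polynomial choices of $\Delta$ and $\xi'$.

For the linear phase, the state is a product of $N$ phase-estimation states. An inverse Fourier transform on each register then gives each $\partial_if(z)/(4B)\in[-1/4,1/4]$ to within $10/Q$ with probability at least $0.9$. For the actual state, this probability is at least $0.8$. Take coordinatewise medians over $\Oh(\log(2N/\nu))$ runs.
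\end{proof}

\section{Random orthogonal matrices}\label{a:rmt}
\begin{proof}[Proof of Lemma~\ref{l:rmt}]
Both $O^+$ and $O^-$ are invariant under orthogonal conjugation.

If $k$ is even and $\det U=-1$, then $1$ is an eigenvalue of $U$. Let $\psi$ be a uniformly random unit vector in $\ker(I-U^\top)$. By invariance, $\psi$ is uniform on the sphere. The density of $\psi_1$ is at most $\sqrt{k/(2\pi)}$, so $|\psi_1|<1/(20\sqrt k)$ has probability at most $1/20$.

If $U\sim O^+$, its eigenvalues are $\exp(\pm\mathrm i\varphi_j)$ for $j=1,\dots,k/2$, with $\varphi_j\in[0,\pi]$. By \cite[Proposition~3.7]{Mec19}, the angles form a determinantal point process with intensity
\[
\frac1\pi\Big(1+2\sum_{j=1}^{k/2-1}\cos^2(j\varphi)\Big)\le\frac k\pi .
\]
Let $G$ be the event that all angles exceed $\varphi_0=\pi/(40k)$. It fails with probability at most $1/40$. By invariance, the expectation of $\|B^{-1}e_1\|^2$ given the angles is
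\[
\frac1k\Tr\big[(B^\top B)^{-1}\big]=\frac2k\sum_j\frac1{\sin^2(\varphi_j/2)}\le\frac{2\pi^2}{k}\sum_j\varphi_j^{-2}.
\]
Therefore
\[
\E\big[\mathbf 1_G\,\|B^{-1}e_1\|^2\big]\le\frac{2\pi^2}{k}\cdot\frac k\pi\cdot\frac1{\varphi_0}=80k .
\]
By Markov's inequality, $G$ holds and $\|B^{-1}e_1\|^2\le3200k<57^2k$ with probability at least $19/20$.
\end{proof}

\section{Solvability of the continued equations}\label{a:exist}
We show that \eqref{e:F} has exactly one solution. Uniqueness holds because $K$ is skew-symmetric and $\ell$ is strictly increasing.

For existence, choose $0<a_0<\min_i\tau_i$ and $a_1>\max_i\tau_i$. A continuous variational inequality over a compact convex set has a solution \cite[Corollary~2.2.5]{FP03}. So some $z\in[a_0,a_1]^N$ satisfies $F(z)^\top(z'-z)\ge0$ for all $z'$ in this box. Taking $z'=\tau$ gives
\[
\eta\sum_i(z_i-\tau_i)\,\ell(z_i/\tau_i)\le-(z-\tau)^\top(K\tau+g).
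\]
Each term on the left is bounded below and grows superlinearly in $z_i$. Hence $\|z\|_1$ is bounded independently of $a_0$ and $a_1$, and no upper bound is active when $a_1$ is large. When $a_0$ is small, $z_i=a_0$ would imply $F_i(z)<0$, which contradicts the variational inequality. Thus $z$ lies in the interior of the box, and $F(z)=0$.

\end{document}
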